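\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\set}[1]{\left\{#1\right\}}
\def\cover{{\mathcal{N}}}
\def\cont{{\mathcal{S}}}
\def\comp{{\mathcal{C}}}
\def\class{{\mathcal{H}}}
\def\ldim{\underline{\dim}}
\def\udim{\overline{\dim}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Complementary sets and their lower intermediate dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine the lower intermediate dimensions that can be obtained by rearranging the gaps of a compact null subset of the line, a problem left open by Angelini. We call a sequence of gaps `regular' if, at every small length, the gaps of about that length account for the covering number up to a subpolynomial factor. For such a sequence, with lower box-counting dimension $b$, we prove that $g\colon[0,1]\to[0,1]$ is the lower intermediate dimension function of a rearrangement if and only if $g$ is non-decreasing, $g(1)=b$, and $g(\theta)/[\theta(1-g(\theta))]$ is non-increasing. More generally we find all pairs of lower and upper intermediate dimension functions that occur for a single rearrangement. Finally we show that the characterisation is false if regularity is dropped.
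\end{abstract}

\section{Introduction}

In this paper we study how the dimension of a compact null subset of $[0,1]$ changes when its complementary intervals are rearranged. The box-counting dimensions do not change at all, but Besicovitch \& Taylor \cite{BT} showed that the Hausdorff dimension takes every value in an interval. Results of the same kind were obtained for the packing dimension by Hare, Mendivil \& Zuberman \cite{HMZ} and for the Assouad dimension by Garc\'{\i}a, Hare \& Mendivil \cite{GHM}; see also the survey \cite{ACM}.

The intermediate dimensions of Falconer, Fraser \& Kempton \cite{FFK} interpolate between the Hausdorff and box-counting dimensions, so here the unknown is a function of a parameter $\theta\in[0,1]$. Banaji \& Rutar \cite{BR} found the functions that occur for arbitrary bounded sets. For sets with prescribed gaps, Angelini \cite[Theorem 4.17 and Corollary 4.18]{Angelini} characterised the \emph{upper} intermediate dimension functions under a hypothesis on the gaps. He left the \emph{lower} intermediate dimensions open, pointing out that they are not finitely stable, so that gluing sets together gives no control over them. The problem is raised in \cite[Question 1]{Angelini} for gap lengths $a_1\ge a_2\ge\cdots$ satisfying
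\begin{equation}\label{tails}
2<\inf_n\frac{s_n}{s_{n+1}}\le\sup_n\frac{s_n}{s_{n+1}}<\infty,\qquad\text{where}\quad s_n:=2^{-n}\sum_{k\ge2^n}a_k .
\end{equation}

We solve this problem for a class of `regular' sequences that strictly contains those satisfying \eqref{tails}. The only restriction that the gaps place on the lower function is its value at $\theta=1$ (Corollary \ref{cor-lower}). In fact we prescribe the lower and upper functions simultaneously (Theorem \ref{thm-main}). We also exhibit a lacunary sequence for which, on $[1/2,1]$, only a one-parameter family of lower functions can occur (Theorem \ref{thm-lacunary}). So some hypothesis is needed; we do not obtain a characterisation for arbitrary sequences.

To get around the lack of finite stability we glue together finite sets, one for each range of scales, each of which obeys the required upper estimate at \emph{every} scale. The additional sets that are needed for the upper function are placed far from the scales at which the lower function is attained. Several ingredients are familiar. The arrangement of gaps along a binary tree goes back to \cite{BT}, the description of a Cantor set by a Lipschitz function of the logarithmic scale is used in \cite{BR}, and a gluing argument is used in \cite{Angelini}. Interleaving the scales at which different sets are large is the device used for products by Robinson \& Sharples \cite{RS} and by Olson, Robinson \& Sharples \cite{ORS}.

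\subsection{Gaps and covers}

All logarithms are to base $2$, and we index the length $2^{-v}$ by the \emph{scale} $v\ge0$. For a bounded set $F\subset\R$ we write $\cover(F,v)$ for the least number of closed intervals of length $2^{-v}$ that cover $F$. The \emph{gaps} of a compact set are the bounded components of its complement.

\begin{definition}
A \emph{gap sequence} is a non-increasing sequence $a=(a_k)_{k\in\N}$ of positive numbers with sum $1$. We denote by $\comp_a$ the family of compact sets $E$ with $\set{0,1}\subset E\subset[0,1]$ whose gaps have lengths $a_1,a_2,\ldots$, counted with multiplicity. These are the \emph{complementary sets} of $a$.
\end{definition}

Every complementary set is Lebesgue null. It is classical that the covers of a null set are governed by its gaps.

\begin{lemma}\label{lem-cover}
If $F\subset\R$ is non-empty, compact and null, with gaps $G_i$, then
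\[
\frac12\Big(1+\sum_i\min\set{1,2^v\abs{G_i}}\Big)\le\cover(F,v)\le1+\sum_i\min\set{1,2^v\abs{G_i}}.
\]
\end{lemma}

\begin{proof}
Let $r=2^{-v}$. The set $F+[0,r]$ has measure $r+\sum_i\min\set{r,\abs{G_i}}$, and this is at most $2r\,\cover(F,v)$. Conversely, covering $F$ greedily from the left produces disjoint intervals $[x,x+r]$ with $x\in F$, all of which lie in $F+[0,r]$.
\end{proof}

For a gap sequence $a$ we therefore put
\[
N(v):=\sum_k\min\set{1,2^va_k}\qquad\text{and}\qquad\varphi(v):=\log N(v).
\]
Observe that $\varphi(0)=0$ and that
\begin{equation}\label{lipschitz}
0\le\varphi(w)-\varphi(v)\le w-v\qquad\text{for all}\ 0\le v\le w.
\end{equation}
By Lemma \ref{lem-cover} the lower and upper box-counting dimensions of every $E\in\comp_a$ are
\[
b:=\liminf_{v\to\infty}\frac{\varphi(v)}{v}\qquad\text{and}\qquad B:=\limsup_{v\to\infty}\frac{\varphi(v)}{v}.
\]
We will also need the quantity
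\[
M(\theta):=\limsup_{q\to\infty}\ \min_{\theta q\le v\le q}\frac{\varphi(v)}{v},\qquad 0<\theta\le1,
\]
which lies between $b$ and $B$. By \eqref{lipschitz} it is unchanged if $q$ is restricted to the integers.

\subsection{Intermediate dimensions}

For $0<p\le q$ and $s\ge0$ let
\[
\cont^s_{p,q}(F):=\inf\Big\{\sum_i\abs{U_i}^s:\ F\subset\bigcup_iU_i,\quad 2^{-q}\le\abs{U_i}\le2^{-p}\Big\},
\]
where the $U_i$ are closed intervals. This quantity is monotonic and subadditive in $F$. It does not increase if $s$ is increased or if the interval $[p,q]$ is enlarged, and
\begin{equation}\label{onescale}
\cont^s_{p,q}(F)\le2^{-sv}\cover(F,v)\qquad\text{for all}\ v\in[p,q].
\end{equation}

\begin{definition}
For $0<\theta\le1$ the lower and upper \emph{intermediate dimensions} of a bounded set $F\subset\R$ are
\begin{align*}
\ldim_\theta F&:=\inf\big\{s\ge0:\ \liminf_{q\to\infty}\cont^s_{\theta q,q}(F)=0\big\}\\
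\text{and}\qquad\udim_\theta F&:=\inf\big\{s\ge0:\ \lim_{q\to\infty}\cont^s_{\theta q,q}(F)=0\big\}.
\end{align*}
For $\theta=0$ both are defined to be the Hausdorff dimension $\dim_{\rm H}F$.
\end{definition}

At $\theta=1$ these are the box-counting dimensions. Both functions are non-decreasing in $\theta$, and there is a limit on how quickly they can increase.

\begin{definition}
We denote by $\class$ the class of non-decreasing functions $f\colon[0,1]\to[0,1]$ such that
\begin{equation}\label{growth}
\theta f(\theta')\big(1-f(\theta)\big)\le\theta'f(\theta)\big(1-f(\theta')\big)\qquad\text{for all}\ 0<\theta<\theta'\le1.
\end{equation}
\end{definition}

Condition \eqref{growth} says that $f(\theta)/[\theta(1-f(\theta))]$ is non-increasing as a function from $(0,1]$ to $[0,\infty]$. It follows that $\class$ is closed under taking the maximum or minimum of two functions. Since \eqref{growth} implies $\theta(f(\theta')-f(\theta))\le\theta'-\theta$, each $f\in\class$ is continuous on $(0,1]$. This is the class found in \cite{BR}, where \eqref{growth} is written as a differential inequality. The lower and upper intermediate dimension functions of any non-empty bounded subset of $\R$ belong to $\class$; for completeness we prove this in Lemma \ref{lem-growth}.

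Taking $\theta'=1$ in \eqref{growth} shows that every $f\in\class$ satisfies
\begin{equation}\label{envelope}
f(\theta)\ge e_{f(1)}(\theta)\quad\text{for}\ 0<\theta\le1,\qquad\text{where}\quad e_\beta(\theta):=\frac{\theta\beta}{1-(1-\theta)\beta}.
\end{equation}
With the convention $e_\beta(0)=0$, each $e_\beta$ belongs to $\class$.

\subsection{Compatible pairs}

We now collect the evident restrictions on the dimensions of a complementary set.

\begin{definition}
A pair of functions $g,h\in\class$ is \emph{compatible} with the gap sequence $a$ if
\[
g\le h,\qquad g(0)=h(0),\qquad g(1)=b,\qquad h(1)=B,
\]
and $h(\theta)\le M(\theta)$ for all $0<\theta\le1$.
\end{definition}

\begin{lemma}\label{lem-necessary}
If $a$ is any gap sequence and $E\in\comp_a$, then the functions $g(\theta)=\ldim_\theta E$ and $h(\theta)=\udim_\theta E$ are compatible with $a$.
\end{lemma}

\begin{proof}
Only the last inequality needs comment. If $s>s'>M(\theta)$ then for each large $q$ there is a $v\in[\theta q,q]$ with $\varphi(v)\le s'v$. By \eqref{onescale} and Lemma \ref{lem-cover} we have $\cont^s_{\theta q,q}(E)\le2\cdot2^{-(s-s')\theta q}$, which tends to zero.
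\end{proof}

\section{Regular gap sequences}

To build sets with a prescribed structure we need a supply of gaps at every scale.

\begin{definition}
A gap sequence $a$ is \emph{regular} if for each $\varepsilon>0$ and all sufficiently large integers $n$
\begin{equation}\label{regular}
\#\set{k:\ 2^{-(1+\varepsilon)n}\le a_k\le2^{-n}}\ge2^{-\varepsilon n}N(n).
\end{equation}
\end{definition}

\begin{lemma}\label{lem-tails}
Every gap sequence that satisfies \eqref{tails} is regular.
\end{lemma}

\begin{proof}
Let $T_j=2^js_j$. By the first inequality in \eqref{tails} there is a $c>0$ with $cT_j\le T_j-T_{j+1}\le T_j$ for all $j$. The middle term is a sum of $2^j$ numbers lying between $a_{2^{j+1}}$ and $a_{2^j}$, so
\[
a_{2^j}\ge cs_j\qquad\text{and}\qquad a_{2^{j+1}}\le s_j.
\]
Given a large $n$, choose $j$ with $s_j\le2^{-n}<s_{j-1}$. Then $N(n)\le2^j+2^nT_j\le2^{j+1}$. The $2^{j+1}$ terms $a_k$ with $2^{j+1}\le k<2^{j+2}$ lie between $cs_{j+2}$ and $2^{-n}$. By the last inequality in \eqref{tails} we have $cs_{j+2}\ge c'2^{-n}$ with $c'>0$ independent of $n$, and \eqref{regular} follows.
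\end{proof}

Condition \eqref{tails} forces $0<b\le B<1$, whereas regularity does not. For example, $a_k=2^{-k}$ is regular with $B=0$, and the sequence proportional to $k^{-1}(\log(k+1))^{-2}$ is regular with $b=1$.

We use regularity only through the following lemma, which meets demands for gaps at all scales at once.

\begin{lemma}\label{lem-supply}
Let $a$ be regular. There exist an integer $n_*\ge2$ and positive non-increasing sequences $\varepsilon(n)$ and $\kappa(n)$, defined for $n\ge n_*$ and tending to zero, with the following property. If the non-negative integers $d_n$ satisfy
\begin{equation}\label{demand}
d_n\le2n^4\,2^{-\kappa(n)n}N(n)\qquad\text{for all}\ n\ge n_*,
\end{equation}
then there are pairwise disjoint sets $I_n\subset\N$ with $\#I_n=d_n$ such that
\begin{equation}\label{level}
2^{-(1+\varepsilon(n))n}\le a_k\le2^{-n}\qquad\text{for all}\ k\in I_n.
\end{equation}
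\end{lemma}

\begin{proof}
Choose $n_*$ and a positive non-increasing sequence $\varepsilon(n)\le1$, tending to zero, so that \eqref{regular} holds with $\varepsilon=\varepsilon(n)$ for all $n\ge n_*$. Let $\kappa(n)$ be a non-increasing sequence tending to zero with
\[
\kappa(n)\ge2\varepsilon(n)+\frac{2\log(2n^5)}{n}.
\]
We choose the sets $I_n$ in increasing order of $n$. If an index in an earlier set $I_m$ satisfies $a_k\le2^{-n}$ then $(1+\varepsilon(m))m\ge n$, and so $m\ge n/2$. Since $N$ is non-decreasing,
\[
\sum_{\substack{n/2\le m\le n\\ m\ge n_*}}d_m\le2n^5\,2^{-\kappa(n)n/2}N(n)\le2^{-\varepsilon(n)n}N(n).
\]
By \eqref{regular} at least $d_n$ of the indices that satisfy the inequalities in \eqref{level} are therefore still unused.
\end{proof}

In the next two sections we fix a regular sequence $a$, together with $n_*$, $\varepsilon$ and $\kappa$ as above. We write
\[
\Omega(v):=\max\set{\varepsilon(n)n:\ n_*\le n\le v},
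\]
with $\Omega(v)=0$ for $v<n_*$. This function is non-decreasing and $\Omega(v)/v\to0$.

\section{Cantor sets with prescribed gaps}

Let $L=\set{n_1<n_2<\cdots}$ be a finite or infinite set of integers, all at least $n_*$, which we call \emph{levels}. We put $\psi(v):=\#\set{n\in L:\ n\le v}$.

\begin{definition}
Suppose that for each level $n_i$ and each word $w\in\set{0,1}^{i-1}$ we are given a length $\ell_w$ with
\[
2^{-(1+\varepsilon(n_i))n_i}\le\ell_w\le2^{-n_i},
\]
and that $\sum_w\ell_w<\infty$. Start with a closed interval $J_\emptyset$ of length $\sum_w\ell_w$. Remove an open interval of length $\ell_w$ from $J_w$ to leave closed intervals $J_{w0}$ and $J_{w1}$, positioned so that the length of each $J_{w'}$ is the sum of the $\ell_{w''}$ over all words $w''$ that begin with $w'$. We call the remaining set $K$ a \emph{Cantor set with levels $L$}.
\end{definition}

The set $K$ is compact and null, and has $2^{\psi(n)-1}$ gaps at each level $n\in L$. If $L$ is finite then $K$ consists of $2^{\#L}$ points. We denote by $\mu$ the probability measure on $K$ that gives mass $2^{-i}$ to $J_w$ for every word $w$ of length $i$.

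\begin{lemma}\label{lem-cantor}
If $K$ is a Cantor set with levels $L$ then, for all $v\ge0$,
\begin{equation}\label{cantor-cover}
\cover(K,v)\le1+\sum_{n\in L}2^{\psi(n)}\min\set{1,2^{v-n}},
\end{equation}
and every interval $U$ of length $2^{-v}$ satisfies
\begin{equation}\label{cantor-mass}
\mu(U)\le2^{\Omega(v)+2-\psi(v)}.
\end{equation}
\end{lemma}

\begin{proof}
The first estimate is immediate from Lemma \ref{lem-cover}. For the second let $v'=v-\Omega(v)-1$. Each gap at a level $n\le v'$ has length at least $2^{-n-\Omega(v)}>\abs{U}$, so $U$ meets at most one of the intervals $J_w$ with $w$ of length $\psi(v')$. Hence $\mu(U)\le2^{-\psi(v')}$, and $\psi(v')\ge\psi(v)-\Omega(v)-2$.
\end{proof}

Most of our Cantor sets will be finite. For $q\in\N$, $0<p\le q$ and $0<s<1$ define the \emph{profile}
\[
\chi(v):=\min\big\{sq,\ sv,\ \max\set{0,v-(1-s)p}\big\}.
\]
This is the least non-negative, non-decreasing, $1$-Lipschitz function that equals $sv$ on $[p,q]$. A \emph{block of type $(p,q,s)$} is a Cantor set with levels
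\[
L=\set{n\in\N:\ \lfloor\chi(n)\rfloor>\lfloor\chi(n-1)\rfloor}.
\]
These levels lie in the interval $((1-s)p,q]$, and we only consider types for which $(1-s)p\ge n_*$. We have $\chi-2\le\psi\le\chi$. Since $\chi(n)\le n-(1-s)p$ for $n\in L$, a block has diameter at most
\begin{equation}\label{diameter}
\sum_{n\in L}2^{\psi(n)-n}\le q\,2^{-(1-s)p}.
\end{equation}

The next lemma is the heart of the construction. A block is large on its own range of scales, but if its type is dictated by a function in $\class$ then it is not too large on any other range.

\begin{lemma}\label{lem-block}
Let $K$ be a block of type $(p,q,s)$.
\begin{itemize}
\item[(i)] If $0\le\sigma\le s$ then $\cont^\sigma_{p,q}(K)\ge2^{(s-\sigma)p-\Omega(q)-4}$.
\item[(ii)] If $f\in\class$ and $s\le f(p/q)$, then for all $0<\theta\le1$, all $\sigma>f(\theta)$ and all $Q>0$
\[
\cont^\sigma_{\theta Q,Q}(K)\le(q+1)\,2^{-(\sigma-f(\theta))\theta Q}.
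\]
\end{itemize}
\end{lemma}

\begin{proof}
If $\abs{U}=2^{-v}$ with $p\le v\le q$ then $\psi(v)\ge sv-2$, so \eqref{cantor-mass} gives
\[
\mu(U)\le2^{\Omega(q)+4}\abs{U}^s\le2^{\Omega(q)+4-(s-\sigma)p}\abs{U}^\sigma.
\]
Summing over a cover of $K$ yields (i).

For (ii), observe that each term of the sum in \eqref{cantor-cover} is at most $2^{\chi(v)}$, because $\chi$ is non-decreasing and $1$-Lipschitz. Thus $\cover(K,v)\le(q+1)2^{\chi(v)}$. Writing $\tau=f(\theta)$, it is enough by \eqref{onescale} to show that $\chi(v)\le\tau v$ for at least one of $v=\theta Q$ and $v=Q$.

Suppose that this fails for both, and let $\theta'=p/q$. As $\chi(v)\le sv$ we have $f(\theta')\ge s>\tau$, and so $\theta'>\theta$. The failures at $Q$ and at $\theta Q$ imply respectively that
\[
sq>\tau Q\qquad\text{and}\qquad(1-\tau)\theta Q>(1-s)p.
\]
Multiplying these inequalities we obtain $\theta s(1-\tau)>\theta'\tau(1-s)$. This remains true when $s$ is increased to $f(\theta')$, which contradicts \eqref{growth}.
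\end{proof}

Any gaps that are not needed for Cantor sets will be placed in order of size.

\begin{lemma}\label{lem-decreasing}
Let $D$ be a compact null set whose gap lengths, read from left to right, form a finite or infinite subsequence of $a$. Let $f\in\class$, $0<\theta\le1$ and $f(\theta)<\sigma\le1$, and put $c=\sigma+(1-\sigma)\theta$. Then $cf(1)<\sigma$, and
\begin{equation}\label{decreasing}
\cont^\sigma_{\theta Q,Q}(D)\le2^{-\sigma Q}N(cQ)+2^{-\sigma\theta Q}\qquad\text{for all}\ Q>0.
\end{equation}
\end{lemma}

\begin{proof}
With $\tau=f(\theta)$, inequality \eqref{envelope} reads $f(1)(\tau+(1-\tau)\theta)\le\tau$. Hence
\[
cf(1)\le\tau+f(1)(1-\theta)(\sigma-\tau)<\sigma.
\]

Let $r$ be the number of gaps of $D$ of length at least $2^{-cQ}$, and let $T$ be the total length of the other gaps, so that $r+2^{cQ}T\le N(cQ)$. Cover the left endpoints of the first $r$ gaps by intervals of length $2^{-Q}$. The rest of $D$ lies in an interval of length $T$, which we cover by at most $2^{\theta Q}T+1$ intervals of length $2^{-\theta Q}$. The cost of this cover is at most
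\[
r\,2^{-\sigma Q}+2^{(1-\sigma)\theta Q}T+2^{-\sigma\theta Q}=2^{-\sigma Q}\big(r+2^{cQ}T\big)+2^{-\sigma\theta Q},
\]
which gives \eqref{decreasing}.
\end{proof}

\section{Attaining every compatible pair}

In this section we show that for a regular sequence there are no restrictions beyond those of Lemma \ref{lem-necessary}.

\begin{theorem}\label{thm-main}
Let $a$ be a regular gap sequence and let $g,h\colon[0,1]\to[0,1]$. There exists a set $E\in\comp_a$ with
\[
\ldim_\theta E=g(\theta)\quad\text{and}\quad\udim_\theta E=h(\theta)\qquad\text{for all}\ \theta\in[0,1]
\]
if and only if the pair $g,h$ is compatible with $a$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem-necessary}, so let $g,h$ be compatible with $a$. We first decide which Cantor sets to use, then check that there are enough gaps to build them, and finally compute the dimensions of their union.

\paragraph{Admissible types.}
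Fix a non-increasing function $\eta\colon[1,\infty)\to(0,\infty)$, tending to zero, such that
\begin{equation}\label{eta}
\eta(q)\ge q^{-1/4},\qquad\eta(q)\ge\sup_{v\ge\sqrt q}\Big(b-\frac{\varphi(v)}{v}\Big),\qquad\eta(n^2)\ge\kappa(n)
\end{equation}
for all $q\ge1$ and $n\ge n_*$. This is possible because each right-hand side tends to zero. We call $(p,q,s)$ \emph{admissible} if $q\ge n_*^2$ is an integer, $\eta(q)q\le p\le q$, $s>0$, and
\[
\varphi(v)\ge\big(s+\eta(q)\big)v\qquad\text{for all}\ v\in[p,q].
\]
In this case $1-s\ge\eta(q)$, since $\varphi(v)\le v$, and so
\begin{equation}\label{start}
(1-s)p\ge\eta(q)^2q\ge\sqrt q\ge n_*.
\end{equation}
In particular every level $n$ of the corresponding block satisfies $q\le n^2$, whence $\eta(q)\ge\kappa(n)$. We claim that every such level also satisfies
\begin{equation}\label{room}
\psi(n)\le\varphi(n)-\kappa(n)n.
\end{equation}
For $n\in[p,q]$ this follows from $\psi(n)\le sn$. For $n<p$ we use \eqref{lipschitz} to obtain
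\[
\psi(n)\le sp-(p-n)\le\varphi(p)-\eta(q)p-(p-n)\le\varphi(n)-\eta(q)n.
\]

\paragraph{The blocks.}
For each pair of integers $p,q$ with $q\ge n_*^2$ and $\eta(q)q\le p\le q$ we take one block of type
\[
\big(p,\ q,\ g(p/q)-2\eta(q)\big),
\]
provided that the last entry is positive. We call these the \emph{lower blocks}. Their types are admissible by \eqref{eta}, as $g\le b$ and $p\ge\sqrt q$.

Next let $(\theta_i)_{i\ge1}$ be a sequence in which every rational in $(0,1]$ appears infinitely often, and let $\sigma_i=h(\theta_i)-1/i$. Starting from $q_0=1$, choose real numbers $t_i$ and integers $q_i$ in turn so that
\begin{equation}\label{interleave}
t_i>q_{i-1}^2,\qquad\varphi(t_i)\le(b+1/i)\,t_i,\qquad q_i>t_i^4,
\end{equation}
and so that $(\theta_iq_i,q_i,\sigma_i)$ is admissible whenever $\sigma_i>0$. The last requirement holds for arbitrarily large $q_i$ because $\sigma_i<M(\theta_i)$ and $\eta$ tends to zero. For each $i$ with $\sigma_i>0$ we take one block of this type, and we call these the \emph{upper blocks}.

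There are at most $q+1$ blocks for each value of $q$. Consequently, for $Q\ge3$, there are at most $Q^2$ blocks with $q\le Q$.

\paragraph{The Hausdorff dimension.}
Let $d=g(0)=h(0)$ and
\[
\lambda(n):=\min\set{dn,\ \varphi(n)-\kappa(n)n}.
\]
As $d\le b$ we have $\lambda(n)/n\to d$. Define a set of levels $L_0$, with counting function $\psi_0$, by considering the integers $n\ge n_*$ in increasing order and including $n$ precisely when $\psi_0(n-1)+1\le\lambda(n)$. Then \eqref{room} holds at each level of $L_0$, and $\psi_0(n)\le dn$ for all $n$.

Given $n$, let $m\le n$ be the largest integer that is not in $L_0$. Either $m<n_*$, in which case $\psi_0(n)\ge n-n_*$, or
\[
\psi_0(n)=\psi_0(m)+n-m\ge\lambda(m)-1+d(n-m)\ge dn-o(n).
\]
Thus $\psi_0(v)/v\to d$. If $K_0$ is any Cantor set with levels $L_0$ then \eqref{cantor-mass} and the mass distribution principle give $\dim_{\rm H}K_0\ge d$. The upper box-counting dimension of $K_0$ is at most $d$: this is trivial if $d=1$, and otherwise \eqref{cantor-cover} gives $\cover(K_0,v)\le C(v+1)2^{dv}$. Both dimensions of $K_0$ therefore equal $d$.

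\paragraph{The set $E$.}
Let $d_n$ be the total number of gaps at level $n$ that are required by $K_0$ and all the blocks. Only blocks with $q\le n^2$ contribute, and there are at most $n^4$ of these, so \eqref{room} implies \eqref{demand}. By Lemma \ref{lem-supply} we can build $K_0$ and all the blocks from the terms of $a$, using no term twice. We arrange the unused terms in non-increasing order to form a set $D$ as in Lemma \ref{lem-decreasing}.

Starting at $0$, place $K_0$, then $D$, and then the blocks in non-decreasing order of $q$, each set beginning at the point where the previous one ends. The diameters of these sets sum to $1$. Their union, together with the point $1$, is a set $E\in\comp_a$. Since $E\setminus K_0$ is countable we have $\dim_{\rm H}E=d$, which deals with $\theta=0$. From now on we fix $0<\theta\le1$.

\paragraph{Lower bounds.}
Let $0\le\sigma<g(\theta)$. Given a large $Q$, put $p=\lfloor\theta Q\rfloor$ and $q=\lceil Q\rceil$. Then $E$ contains a lower block $K$ of type $(p,q,s)$, where $s\to g(\theta)$ as $Q\to\infty$ by the continuity of $g$. Lemma \ref{lem-block}(i) shows that
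\[
\cont^\sigma_{\theta Q,Q}(E)\ge\cont^\sigma_{p,q}(K)\ge2^{(s-\sigma)p-\Omega(q)-4}\to\infty,
\]
so $\ldim_\theta E\ge g(\theta)$.

If $\theta$ is rational, the same estimate applied to the upper blocks with $\theta_i=\theta$ gives $\udim_\theta E\ge h(\theta)$. This extends to all $\theta\in(0,1]$, because $\udim_\theta E$ is non-decreasing and $h$ is continuous on $(0,1]$.

\paragraph{Upper bounds.}
Let $f$ be either $g$ or $h$. We may assume that $f(\theta)<1$, and we fix $\sigma$ with $f(\theta)<\sigma\le1$. We first show that three parts of $E$ make a contribution to $\cont^\sigma_{\theta Q,Q}(E)$ that tends to zero as $Q\to\infty$.
\begin{itemize}
\item[(a)] The set $K_0$ does so by \eqref{onescale}, as its box-counting dimension is $d<\sigma$.
\item[(b)] By \eqref{diameter} and \eqref{start}, the point $1$ and the blocks with $q>Q^3$ lie in an interval of length at most $\sum_{q>Q^3}(q+1)q\,2^{-\sqrt q}$. For large $Q$ this is less than $2^{-Q}$, so they contribute at most $2^{-\sigma Q}$.
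\item[(c)] By Lemma \ref{lem-block}(ii), the blocks with $q\le Q^3$ and $s\le f(p/q)$ together contribute at most $Q^6(Q^3+1)2^{-(\sigma-f(\theta))\theta Q}$.
\end{itemize}
Let $c=\sigma+(1-\sigma)\theta\in[\theta,1]$, and recall from Lemma \ref{lem-decreasing} that $cf(1)<\sigma$.

Suppose that $f=h$. Since $g\le h$, every block is accounted for in (b) or (c), and only $D$ remains. We have $N(cQ)\le2^{(B+o(1))cQ}$ and $cB<\sigma$, so the right-hand side of \eqref{decreasing} tends to zero. Hence $\udim_\theta E\le\sigma$.

Now suppose that $f=g$, and consider only the values $Q=t_i/c$. By \eqref{interleave} we have $N(cQ)\le2^{(b+1/i)cQ}$, and $cb<\sigma$, so the contribution of $D$ tends to zero as $i\to\infty$. Every lower block is accounted for in (b) or (c). The upper blocks with index at least $i$ have $q>t_i^4$, which exceeds $Q^3$ for large $i$, so they fall under (b). The upper blocks with index less than $i$ have $q\le\sqrt{t_i}\le\sqrt Q$. They contain at most $\sqrt Q\,2^{\sqrt Q}$ points in total, and so contribute at most $\sqrt Q\,2^{\sqrt Q-\sigma Q}$. Therefore $\cont^\sigma_{\theta Q,Q}(E)\to0$ along this sequence, and $\ldim_\theta E\le\sigma$.

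Letting $\sigma$ decrease to $f(\theta)$ in each case completes the proof.
\end{proof}

Forgetting the upper function we obtain the solution to the problem from \cite{Angelini}.

\begin{corollary}\label{cor-lower}
Let $a$ be a regular gap sequence, for instance one that satisfies \eqref{tails}. A function $g$ is the lower intermediate dimension function of some $E\in\comp_a$ if and only if $g\in\class$ and $g(1)=b$.
\end{corollary}

\begin{proof}
Necessity is contained in Lemma \ref{lem-necessary}. Conversely, given such a $g$, let $h=\max\set{g,e_B}$. Then $h\in\class$, $h(0)=g(0)$ and $h(1)=B$. On $(0,1]$ we have $g\le b\le M$. We also have $e_B\le M$, since by \eqref{envelope} and Lemma \ref{lem-necessary} the upper intermediate dimension function of any complementary set lies between $e_B$ and $M$. So $g,h$ is compatible with $a$, and Theorem \ref{thm-main} applies.
\end{proof}

In particular the family of attainable lower functions depends on a regular sequence only through the number $b$. Its largest member is the constant $b$. Its smallest is $e_b$, which by Lemma \ref{lem-decreasing} is attained by placing all the gaps in non-increasing order.

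\section{A lacunary gap sequence}

In this section we show that Corollary \ref{cor-lower}, and hence Theorem \ref{thm-main}, can fail when whole ranges of scales contain no gaps.

Let $u_1=2$ and $u_{k+1}=u_k^2$. For each $k\ge2$ take $2^{u_k-u_{k-1}}$ gaps of length $2^{-u_k}$. These have total length $\sum_{k\ge1}2^{-u_k}<1/2$, and we add one further gap to bring the total to $1$. For the resulting gap sequence $a$ we have
\begin{equation}\label{lacunary}
\varphi(v)=\max\set{u_k-u_{k-1},\ v-u_k}+O(1)\qquad\text{for}\ u_k\le v\le u_{k+1},\ k\ge2,
\end{equation}
so $b=1/2$ and $e_b(\theta)=\theta/(1+\theta)$.

\begin{theorem}\label{thm-lacunary}
For this gap sequence, every $E\in\comp_a$ satisfies
\[
\ldim_\theta E=\max\set{\frac{\theta}{1+\theta},\ \ldim_{1/2}E}\qquad\text{for all}\ \theta\in[1/2,1].
\]
In particular the function $g(\theta)=\sqrt\theta/(1+\sqrt\theta)$, which belongs to $\class$ and has $g(1)=b$, is not the lower intermediate dimension function of any $E\in\comp_a$.
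\end{theorem}

\begin{proof}
The left-hand side is at least the right-hand side, by monotonicity and \eqref{envelope}. For the reverse inequality we suppose that
\[
\frac{\theta}{1+\theta}<s<\ldim_\theta E
\]
and show that $\ldim_{1/2}E\ge s$. Note that $s<b=1/2$.

Remove from $[0,1]$ all the gaps of $E$ of length at least $2^{-u_k}$. What remains is a family of at most $2^{u_k}$ closed intervals $J$, some of which may be points. They are at distance at least $2^{-u_k}$ from each other, and their total length is at most $2\cdot2^{-u_k}$. Let $W_k=\sum_J\abs{J}^s$.

We first show that $\liminf_kW_k>0$. As $\theta(1-s)<s$ we can choose $A$ with
\[
\frac1s<A<\frac{1}{\theta(1-s)}.
\]
Let $q=Au_k$ and $p=\theta q$. Cover each $J$ with $\abs{J}<2^{-q}$ by one interval of length $2^{-q}$, each $J$ with $\abs{J}>2^{-p}$ by at most $2\cdot2^p\abs{J}$ intervals of length $2^{-p}$, and every other $J$ by itself. This gives
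\[
\cont^s_{\theta q,q}(E)\le2^{(1-sA)u_k}+4\cdot2^{((1-s)\theta A-1)u_k}+W_k.
\]
The first two terms tend to zero, while the left-hand side is bounded away from zero for large $k$ because $s<\ldim_\theta E$.

We now estimate $\cont^s_{Q/2,Q}(E)$ from below. Let $\set{U_i}$ be a cover of $E$ by closed intervals with lengths in $[2^{-Q},2^{-Q/2}]$. For large $Q$ the interval $[Q/2,Q]$ either lies in some $[u_k,u_{k+1}]$ or contains some $u_k$.

In the first case each $U_i$ meets at most two of the intervals $J$. Every gap of $E$ inside $J$ has length at most $2^{-u_{k+1}}\le\abs{U_i}$, so the $U_i$ that meet $J$ cover $J$ once they are tripled about their centres. As $s\le1$, the sum of $\abs{U_i}^s$ over these $U_i$ is at least $\abs{J}^s/3$. Hence
\[
\sum_i\abs{U_i}^s\ge W_k/6.
\]

In the second case $2^{-2u_k}\le\abs{U_i}\le2^{-u_k/2}$. With $\delta=\min\set{1-2s,(1-s)/2}>0$, each $U_i$ can be covered by at most
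\[
2\max\set{1,2^{u_k}\abs{U_i}}\le2\cdot2^{(1-\delta)u_k}\abs{U_i}^s
\]
intervals of length $2^{-u_k}$. Since $\cover(E,u_k)\ge2^{u_k-u_{k-1}-1}$ by Lemma \ref{lem-cover}, we obtain
\[
\sum_i\abs{U_i}^s\ge2^{\delta u_k-u_{k-1}-2},
\]
which tends to infinity.

Together the two cases show that $\liminf_{Q\to\infty}\cont^s_{Q/2,Q}(E)>0$, so $\ldim_{1/2}E\ge s$ as required. For the last assertion, observe that $\sqrt\theta/(1+\sqrt\theta)$ is strictly increasing and exceeds $\theta/(1+\theta)$ on $(0,1)$.
\end{proof}

To summarise, when gaps are available at every scale the intermediate dimensions of complementary sets are constrained only by the inequality \eqref{growth}, which holds for all sets, and by the covering numbers. When they are not, further constraints can appear, and describing these for an arbitrary gap sequence remains open.

\appendix
\section{The growth inequality}

The following fact is known (see \cite{BR}). We include a proof because we use it in the integrated form \eqref{growth}.

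\begin{lemma}\label{lem-growth}
If $F\subset\R$ is non-empty and bounded then the functions $\theta\mapsto\ldim_\theta F$ and $\theta\mapsto\udim_\theta F$ belong to $\class$.
\end{lemma}

\begin{proof}
Let $f$ be either function. It is clear from the definitions that $f$ is non-decreasing with values in $[0,1]$. Fix $0<\theta<\theta'\le1$. If $f(\theta)=1$ then both sides of \eqref{growth} vanish. Otherwise take $\sigma\in(f(\theta),1)$ and define $s\in(\sigma,1)$ by
\[
\theta s(1-\sigma)=\theta'\sigma(1-s).
\]
Given $Q>0$ let $q=\sigma Q/s$ and $p=\theta'q$, so that $sq=\sigma Q$ and $(1-s)p=(1-\sigma)\theta Q$.

Consider a cover of $F$ by intervals $U$ with $2^{-Q}\le\abs{U}\le2^{-\theta Q}$. If $\abs{U}<2^{-q}$, enlarge $U$ to length $2^{-q}$, and note that $2^{-sq}\le\abs{U}^\sigma$. If $\abs{U}>2^{-p}$, replace $U$ by at most $2\cdot2^p\abs{U}$ intervals of length $2^{-p}$, and note that $2^{(1-s)p}\abs{U}\le\abs{U}^\sigma$. The remaining intervals satisfy $\abs{U}^s\le\abs{U}^\sigma$. Consequently
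\[
\cont^s_{\theta'q,q}(F)\le2\,\cont^\sigma_{\theta Q,Q}(F),
\]
and so $f(\theta')\le s$. Letting $\sigma$ decrease to $f(\theta)$ we obtain \eqref{growth}.
\end{proof}

\end{document}
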